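\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\image}{im}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Classification of torus manifolds with non-abelian symmetries]{A short proof of the classification of torus manifolds with non-abelian symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S15, 57S25}
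\keywords{torus manifolds, compact non-abelian Lie groups, equivariant classification}

\begin{abstract}
Wiemeler classified torus manifolds with an action of a compact connected non-abelian Lie group in terms of admissible 5-tuples. We give a short proof of this classification. The group is read off from the weights at one fixed point of a maximal torus. The manifold is then recovered from one submanifold, its core, for all factors of the group at once. Neither blow ups nor an induction over the factors are needed. The reduction of a factor \(SO(2l)\) to \(U(l)\) is proved whenever \(H^1(M;\ZZ)=0\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(G\) be a compact connected Lie group of rank \(n\), with maximal torus \(T\) and Weyl group \(W\). A \emph{torus manifold with \(G\)-action} is a closed connected orientable \(2n\)-manifold \(M\) on which \(G\) acts smoothly, with finite kernel and with \(M^T\neq\emptyset\). These manifolds were classified by Wiemeler \cite{W}. In this note we give a simpler proof of his theorem.

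The statement needs some terminology. A \emph{characteristic submanifold} is a codimension two component of the fixed set of a circle in \(T\), provided that it meets \(M^T\). The group \(W\) permutes the set \(\mathfrak F\) of these submanifolds. Given an orbit in \(\mathfrak F\), consider the roots whose reflections move a member of the orbit or reverse its orientation. If there are any, their rank one subgroups generate the \emph{elementary factor} belonging to the orbit. We shall see that an elementary factor \(G_i\) belongs to only one orbit \(\mathfrak F_i\).

We say that the action is in \emph{standard form} if \(G=G_1\times\dots\times G_k\times Z\), where
\begin{itemize}
\item \(Z\) is a torus which acts effectively;
\item the \(G_i\) are the elementary factors, and each is \(SU(l_i+1)\) or \(SO(2l_i+1)\) with \(l_i\geq1\), or \(SO(2l_i)\) with \(l_i\geq 2\);
\item \(\#\mathfrak F_i=2,4,3\) if \(G_i=SU(2),SU(4),SO(6)\), respectively, and the principal orbits of a factor \(SO(3)\) are two-spheres.
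\end{itemize}
These normalizations are taken from \cite[Convention 3.5 and the beginning of Section 5]{W}. The convention there also admits \(SO(3)\) whenever \(\#\mathfrak F_i=1\), but then the principal orbits are two-spheres by the proof of Theorem~\ref{thm:standard}.

The classification consists of three statements. Diffeomorphisms are not required to preserve orientations.

\begin{theorem}[Theorem~\ref{thm:standard}]\label{intro:1}
For every torus manifold with \(G\)-action, the action of some finite covering group of \(G\) factors through an action in standard form.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:class}]\label{intro:2}
Let \(G=\prod SU(l_i+1)\times\prod SO(2l_i+1)\times Z\). The equivariant diffeomorphism classes of torus manifolds with \(G\)-action in standard form are in bijection with the equivalence classes of admissible 5-tuples for \(G\) (Definition~\ref{def:tuple}).
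\end{theorem}

\begin{theorem}[Lemma~\ref{lem:restrict}, Theorem~\ref{thm:even}]\label{intro:3}
Let \(M\) be a torus manifold with \(G\)-action in standard form. Let \(G'\subset G\) arise by replacing each factor \(SO(2l_i)\) by \(U(l_i)\), and let \(G''\) be the covering group of \(G'\) with \(SU(l_i)\times S^1\) in place of \(U(l_i)\). Then \(G'\) has the same orbits as \(G\), and the \(G''\)-action is in standard form. Its 5-tuple therefore determines the \(G'\)-manifold \(M\). If \(H^1(M;\ZZ)=0\), it determines the \(G\)-manifold \(M\).
\end{theorem}

Theorem~\ref{intro:2} is \cite[Theorem 8.5]{W}. The last assertion of Theorem~\ref{intro:3} is proved in \cite[Theorem 6.3]{W} for simply connected manifolds. The cases with \(\dim M/G\leq1\) are due to Kuroki \cite{K1,K2}. Kuroki and Masuda \cite{KM} gave a second proof, through equivariant cohomology, that the simple factors of \(G\) have type \(A\), \(B\) or \(D\). The shape of the roots in Lemma~\ref{lem:blocks} appears in their paper. We know of no proof of the full classification other than the one in \cite{W}.

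That proof identifies the factors by means of the classification of subgroups of maximal rank and tables of small representations. It then removes the factors one at a time by blowing up, with separate arguments for unitary and orthogonal groups. Factors \(SO(2l)\) require J\"anich's theorem \cite{J} and a homological study of the exceptional orbits. We replace these steps as follows.
\begin{itemize}
\item The weights at a \(T\)-fixed point are linearly independent, and every root is a weight or a difference of two weights. This determines the factors.
\item One dimension estimate, an instance of Frobenius reciprocity, gives the local form of the action along a submanifold \(Y\) which meets all orbits. We call \(Y\) the core.
\item Isomorphisms of cores extend uniquely. So the core determines \(M\), and local models glue automatically.
\item A 5-tuple describes one component of \(Y\). Its matrix \((a_{ij})\) is the reduced echelon form of the stabilizer of that component in a group \(\ZZ_2^r\).
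\item A \(U(l)\)-equivariant diffeomorphism becomes \(SO(2l)\)-equivariant after multiplication by a function with values in the centre of \(U(l)\).
\end{itemize}
Besides textbook facts on compact Lie groups and their actions \cite{B,BtD}, we use equivariant Thom classes once, and Whitney's theorem on even functions.

No result of \cite{W} is assumed, but several of its ideas are kept. These are the homomorphism \(\psi\), the fixed set of its graph, the open-and-closed argument showing that this set meets all orbits \cite[Lemmas 5.3 and 7.1]{W}, and the comparison of Thom classes \cite[Lemma 2.1]{W}. Our core is a variant of the core of Grove and Searle \cite{GS}, who credit earlier work of Skjelbred and Straume. Proving smoothness of equivariant maps by means of even functions is a classical method; compare \cite[Chapter VI]{B}. A functorial classification in a similar spirit, for torus actions, is given in \cite{KK}.

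Section~\ref{sec:roots} determines the elementary factors. Section~\ref{sec:core} constructs the core, and section~\ref{sec:recover} recovers \(M\) from it. Section~\ref{sec:even} compares \(SO(2l)\) with \(U(l)\). Section~\ref{sec:class} translates cores into 5-tuples and deduces the description of \(M\) as a blow down. Two appendices collect facts on matrix groups and even functions.

\section{The roots of \(G\) and the action of the Weyl group on \(\mathfrak F\)}
\label{sec:roots}

In this section we find the elementary factors from the tangent space at one point \(x\in M^T\). Throughout the paper, manifolds carry invariant Riemannian metrics. We often use that an isometry of a connected manifold is determined by its value and its differential at one point.

The representation of \(G_x\) on \(T_xM\) has finite kernel. Hence \(T_xM=E_1\oplus\dots\oplus E_n\), where \(E_a\) is a plane with \(T\)-weights \(\pm e_a\), and \(e_1,\dots,e_n\) is a basis of \(\mathfrak t^*\). Let \(e_1^*,\dots,e_n^*\) be the dual basis. The characteristic submanifolds through \(x\) are \(M_1,\dots,M_n\), where \(M_a\) has normal plane \(E_a\) and is fixed by the circle in the direction \(e_a^*\). Let \(R\) and \(R_x\) be the root systems of \(G\) and of the identity component \(G_x^0\).

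\begin{lemma}\label{lem:blocks}
For suitable signs of the \(e_a\), there is a partition of \(\{1,\dots,n\}\) into \emph{blocks} \(\beta\) such that \(R=\coprod R_\beta\), with each \(R_\beta\) as in the following table. Here \(m=\#\beta\), and \(a\neq b\) run through \(\beta\).
\begin{center}
\begin{tabular}{|c|c|c|l|}
type & \(R_\beta\cap R_x\) & \(R_\beta- R_x\) & \(R_\beta\)\\\hline\hline
\textup{(a)} & \(e_a-e_b\) & none & \(A_{m-1}\), \(m\geq1\)\\\hline
\textup{(b)} & \(e_a-e_b\) & \(\pm e_a\) & \(A_m\), \(m\geq1\)\\\hline
\textup{(c)} & \(\pm e_a\pm e_b\) & none & \(D_m\), \(m\geq2\)\\\hline
\textup{(d)} & \(\pm e_a\pm e_b\) & \(\pm e_a\) & \(B_m\), \(m\geq2\)
\end{tabular}
\end{center}
The spaces \(E_\beta=\bigoplus_{a\in\beta}E_a\) are the irreducible \(G_x^0\)-submodules of \(T_xM\).
\end{lemma}

\begin{proof}
A root in \(R-R_x\) is a weight of \(\fg/\fg_x\subset T_xM\), so it is some \(\pm e_a\).

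Let \(\alpha\in R_x\). Its root vector acts non-trivially on \(T_xM\otimes\C\), so \(\alpha=\mu-\mu'\) for two weights \(\mu,\mu'\). If \(\alpha=\pm2e_a\), then \(E_a\) would be a non-trivial real two-dimensional representation of the subalgebra \(\mathfrak{su}(2)\) belonging to \(\alpha\). There is none. So \(\mu=\pm e_a\) and \(\mu'=\pm e_b\) with \(a\neq b\). The only pairs of weights which differ by a non-zero multiple of \(\alpha\) are \(\{\mu,\mu'\}\) and \(\{-\mu,-\mu'\}\). Therefore this \(\mathfrak{su}(2)\) preserves \(E_a\oplus E_b\) and annihilates the other \(E_c\). The reflection \(s_\alpha\) exchanges \(\mu\) and \(\mu'\) and fixes the other \(e_c\).

Join \(a\) and \(b\) by an edge for each such root, and let the blocks be the components of this graph. In each block choose a spanning tree, and choose the signs so that its edges come from roots \(e_a-e_b\). The reflections in these roots generate all permutations of the block, and they preserve \(R_x\) and \(R\). So within a block all \(e_a-e_b\) are roots, all or none of the \(e_a+e_b\) are roots, and all or none of the \(e_a\) are roots. This gives the table.

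We have seen that \(E_\beta\) is \(G_x^0\)-invariant. The \(E_a\) are inequivalent irreducible \(T\)-modules, and the Weyl group of \(G_x^0\) permutes those of one block transitively. The last claim follows.
\end{proof}

The \(R_\beta\) span independent subspaces. Hence the non-empty ones are the root systems of commuting connected semi-simple normal subgroups \(G_\beta\) of \(G\).

\begin{lemma}\label{lem:elementary}
The \(G_\beta\) are the elementary factors. Each belongs to exactly one orbit \(\mathfrak F_\beta\), namely that of the \(M_a\) with \(a\in\beta\). In types \textup{(a)} and \textup{(c)} we have \(\#\mathfrak F_\beta=m\). In type \textup{(b)} we have \(\#\mathfrak F_\beta=m+1\), apart from the following \emph{exceptional case}: \(\beta=\{a\}\), \(\mathfrak F_\beta=\{M_a\}\), and the circle fixing \(M_a\) is \(T\cap G_\beta\).
\end{lemma}

\begin{proof}
Orient \(M\). Then an orientation of a characteristic submanifold \(M'\) amounts to an orientation of the circle which fixes it, that is, to a primitive generator \(\lambda\in\mathfrak t\) of this circle. An element \(w\in W\) preserves the oriented submanifold \(M'\) if and only if \(w\lambda=\lambda\). For the ``if'' part, note that the centralizer of the circle is connected.

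Let \(a\in\beta\). The roots outside \(R_\beta\) vanish on all conjugates of \(e_a^*\). Each root in \(R_\beta\) is non-zero on some \(e_b^*\) with \(b\in\beta\), and \(M_b\) is conjugate to \(M_a\). So the elementary factor belonging to the orbit of \(M_a\) is \(G_\beta\), and there is none if \(R_\beta=\emptyset\).

Now suppose that no conjugate of \(M'\) contains \(x\). Orient \(M'\), let \(w\in W\), and let \(\tau,\tau'\in H^2_T(M;\mathbb Q)\) be the equivariant Thom classes of \(M'\) and \(wM'\). They have the same image in \(H^2(M)\), because \(G\) is connected. The sequence \(H^2(BT)\to H^2_T(M)\to H^2(M)\) is exact, because \(BT\) is simply connected. So \(\tau-\tau'\) comes from \(H^2(BT)\). It vanishes at \(x\), so it is zero. At a \(T\)-fixed point of \(M'\), the class \(\tau\) restricts to the normal weight of \(M'\). Hence \(wM'\) passes through this point with the same normal weight, and \(wM'=M'\) as oriented manifolds. Thus no elementary factor belongs to the orbit of \(M'\).

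In types (a) and (c) the group \(G_\beta\) fixes \(x\), so \(\mathfrak F_\beta=\{M_a;\,a\in\beta\}\). In type (b) the vector \(e_a^*\) is annihilated by a subsystem \(A_{m-1}\) of \(A_m\). So it has \(m+1\) conjugates, whose components in \(\fg_\beta\) are the vertices of a regular simplex centred at \(0\). Hence \(\#\mathfrak F_\beta\leq m+1\), with equality unless two conjugates generate the same circle. That happens only if \(m=1\) and \(e_a^*\in\fg_\beta\).
\end{proof}

\begin{theorem}\label{thm:standard}
The action of some finite covering group of \(G\) factors through an action in standard form.
\end{theorem}

\begin{proof}
Cover \(G\) by the product of a torus and the universal covers of the \(G_\beta\), and divide the torus by the kernel of its action. In types (c) and (d) and in the exceptional case, regard the cover of \(G_\beta\) as a spin group. Otherwise regard it as a special unitary group.

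The maximal torus of each spin group acts on \(E_\beta\) with the non-zero weights of the vector representation. It acts trivially on the other \(E_c\). In the exceptional case this is Lemma~\ref{lem:elementary}. In types (c) and (d) it holds because \(R_\beta\cap R_x\) has the same rank as \(R_\beta\) and its reflections fix \(e_c\). So the kernel of the vector representation acts trivially on \(T_xM\), hence on \(M\), and we may pass to the special orthogonal group.

The numbers \(\#\mathfrak F_\beta\) are as required by Lemma~\ref{lem:elementary}. In the exceptional case \(SO(2)\) acts trivially on the slice of the \(SO(3)\)-action at \(x\), so the principal orbits have dimension two. They have trivial normal bundles in the orientable manifold \(M\), so they are spheres.
\end{proof}

\begin{remark}\label{rem:types}
Conversely, let the action be in standard form and let \(x\in M^T\) be arbitrary. By Lemma~\ref{lem:elementary}, unitary factors have type (a) or (b), factors \(SO(2l)\) have type (c), and factors \(SO(2l+1)\) with \(l\geq2\) have type (d). A factor \(SO(3)\) has no three-dimensional orbits, so it has type (b) and \(SO(2)\) acts trivially on its slice at \(x\). Thus the maximal torus of every orthogonal factor acts trivially on the \(E_c\) outside its own block.
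\end{remark}

\section{The \(G\)-action on \(M\)}
\label{sec:core}

In this section we construct a submanifold which meets all orbits, and describe the action near it. Let
\[
G=K\times Z,\qquad K=G_1\times\dots\times G_k,
\]
where \(Z\) is a torus and each \(G_i\) is \(SU(d_i)\) with \(d_i\geq2\) or \(SO(d_i)\) with \(d_i\geq3\). Accordingly let \(\F_i=\C\) or \(\R\), and \(V_i=\F_i^{d_i}\). We identify \(\F_i\) with the last coordinate line of \(V_i\).

Let \(P_i\subset G_i\) be the stabilizer of this line and \(L_i\) its identity component. So \(P_i=L_i=S(U(d_i-1)\times U(1))\) in the unitary case. In the orthogonal case \(L_i=SO(d_i-1)\) has index two in \(P_i\). Let \(\fm_i\) be the orthogonal complement of \(\mathfrak l_i\) in \(\fg_i\). If \(G_i=SU(2)\), let \(w_i\) represent the non-trivial element of its Weyl group. Lemma~\ref{lem:lie} lists what we need about these objects.

For a set \(I\) of indices, \(G_I,P_I,L_I,V_I,\F_I,\fm_I\) denote the products over \(I\). We write \(P,L,\fm\) for the products over all indices. For a point \(y\) of a \(G\)-manifold put \(I(y)=\{i;\,G_i\text{ fixes }y\}\), and let \(J(y)\) be its complement. We take for \(T\) the product of \(Z\) and the standard maximal tori.

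\subsection{Cores}
A \emph{twist} is a homomorphism \(\psi:L\to Z\) whose restriction \(\psi_i\) to \(L_i\) is trivial for all orthogonal \(G_i\). Denote the graphs of \(\psi\) and \(\psi_i\) by \(H\) and \(H_i\). They are connected subgroups of \(G\) normalized by \(P\times Z\).

\begin{definition}
Let \(M\) be any smooth \(G\)-manifold. A \emph{core} of \(M\) with twist \(\psi\) is a \(P\)-invariant union \(Y\) of components of \(M^H\) such that \(M=KY\) and the following holds for all \(y\in Y\), with \(I=I(y)\) and \(J=J(y)\).
\begin{enumerate}
\item[(C1)] If \(g\in K\) and \(gy\in Y\), then \(g\in G_I\times P_J\).
\item[(C2)] The map \(\fm_J\to T_yM\), \(\xi\mapsto\xi y\), is injective, and there is a decomposition of real \(G_I\)-modules
\[
T_yM=\fm_Jy\oplus V_I\oplus U\qquad\text{with}\qquad T_yY=\F_I\oplus U,
\]
where \(G_I\) acts trivially on \(U\).
\end{enumerate}
\end{definition}

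Condition (C2) alone has the following consequences. By the inverse function theorem,
\begin{equation}\label{eq:chart}
\fm_J\times V_I\times U\to M,\qquad(\xi,v,u)\mapsto\exp(\xi)\cdot\Exp_y(v+u)
\end{equation}
is a \(G_I\)-equivariant chart near the origin. In this chart \(Y\) is \(\F_I\times U\), and \(M^{G_i}\) is \(\{v_i=0\}\) for \(i\in I\). In particular \(Y^\circ=\{y\in Y;\,I(y)=\emptyset\}\) is open and dense in \(Y\). Since \(V_I=G_I\F_I\), the set \(KO\) is open in \(M\) for every open \(O\subset Y\). Finally, \(L\times Z\) preserves \(Y\), while \(\fm_Jy\cap T_yY=0\). So
\begin{equation}\label{eq:isotropy}
H\subset G_y^0\subset G_I\times L_J\times Z .
\end{equation}

\subsection{Existence and uniqueness of the core}

\begin{lemma}\label{lem:twist}
Let \(M\) be a torus manifold with \(G\)-action in standard form. There are a point \(x\in M^T\) and a twist \(\psi\) with the following properties.
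\begin{enumerate}
\item \(H\) fixes \(x\), and the \(H\)-module \(T_xM\) is the sum of \(\fm\) and a trivial module.
\item Let \(N_i\) be the component of \(M^{H_i}\) through \(x\). If \(G_i=SU(2)\), then \(w_iN_i\neq N_i\).
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:blocks} and Remark~\ref{rem:types}. After moving \(x\) by an element of \(W\), we have \(G_x^0=G_I\times L_J\times Z\), where \(J\) consists of the factors of types (b) and (d). For these factors \(E_\beta=\fm_jx\cong\fm_j\). For a factor \(G_i\) of type (c), Lemma~\ref{lem:lie}(4) gives \(E_\beta\cong V_i\), which is \(\fm_i\oplus\R\) as an \(L_i\)-module. The other factors of \(G_x^0\) act trivially on it, because its weights lie in the span of the roots of \(G_i\).

So \(Z\) acts trivially on all blocks not of type (a). On a block of type (a) it acts through a single character, since the roots \(e_a-e_b\) are trivial on \(Z\). There are \(n-\rank K=\dim Z\) such blocks, and \(Z\) acts faithfully on \(T_xM\). Hence these characters form an isomorphism \(Z\to(S^1)^{\dim Z}\).

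In particular \(Z\) makes each \(E_\beta\) of type (a) a complex \(G_x^0\)-module. Either it is a line, or we may identify it with some \(V_i\) by Lemma~\ref{lem:lie}(4), and then the other factors act by scalars. Select the line \(E_\beta\) in the first case and the line \(\F_i\) in the second. The group \(L\) preserves the selected lines. So for each \(g\in L\) there is a unique \(\psi(g)\in Z\) such that \((g,\psi(g))\) fixes all of them pointwise. By Remark~\ref{rem:types} the homomorphism \(\psi\) is a twist. In the second case \(\F_i^\perp\cong\Hom_\C(\F_i,\F_i^\perp)\cong\fm_i\) as \(H\)-modules. This proves (1).

If \(G_i=SU(2)\), then \(H_i\) is a circle in \(T\) which \(G_i\) does not centralize, and \(N_i\) has codimension two. So \(\mathfrak F_i=\{N_i,w_iN_i\}\), and (2) follows from \(\#\mathfrak F_i=2\).
\end{proof}

\begin{theorem}\label{thm:core}
Let \(G\) act with finite kernel on a closed connected manifold \(M\). Suppose that \(x\in M\) and \(\psi\) satisfy \textup{(1)} and \textup{(2)} of Lemma~\ref{lem:twist}, and let \(N\) be the component of \(M^H\) through \(x\). Then \(Y=PN\) is a core of \(M\).
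\end{theorem}

\begin{proof}
The manifold \(N_i\) is invariant under \(L_i\) and under all \(G_j\) with \(j\neq i\), since these groups are connected and normalize \(H_i\). So \(Y\subset N_i\) if \(G_i\) is unitary.

Let \(y\in Y\). The normal space of \(Y\) at \(y\) is an \(H\)-module \(\bigoplus\nu_i\) with \(\nu_i\cong\fm_i\). Indeed, this holds at \(x\), hence along \(N\), and \(P\) preserves each \(\fm_i\). Thus \(\nu_i\) is the non-trivial part of \(T_yM\) under \(H_i\), and it is irreducible.

\emph{Step 1: the factors which move \(y\).} Let \(j\in J\). Since \(\fm_j\) generates \(\fg_j\), the \(H_j\)-equivariant map \(\xi\mapsto\xi y\) is non-zero on \(\fm_j\). So it is an isomorphism onto \(\nu_j\).

\emph{Step 2: the factors which fix \(y\).} Let \(i\in I\). Then \(\hat G_i=G_iH_i=G_i\times\image\psi_i\) fixes \(y\). Let \(X_i\) be the orthogonal complement of \((T_yM)^{G_i}\). The group \(G_i\) acts on it with finite kernel. We claim that
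\begin{equation}\label{eq:slice}
(X_i,X_i^{H_i})\cong(V_i,\F_i)
\end{equation}
by an isomorphism of real \(G_i\)-modules.

For any non-zero \(\hat G_i\)-submodule \(X\subset X_i\), the map
\[
X^{H_i}\to\Hom_{H_i}(\fm_i,X),\qquad v\mapsto(\xi\mapsto\xi v),
\]
is injective, because \(\fm_i\) generates \(\fg_i\). If \(H_i\) acted trivially on \(X\), the target would be zero. So \(X\) contains \(\nu_i\). It follows that \(X_i\) is irreducible under \(\hat G_i\), that \(X_i=\nu_i\oplus X_i^{H_i}\), and that
\[
\dim_\R X_i\leq\dim_\R\fm_i+\dim_\R\End_{L_i}(\fm_i).
\]
The right hand side is \(\dim_\R V_i\) unless \(G_i=SO(3)\). So for orthogonal \(G_i\neq SO(3)\), the claim follows from Lemma~\ref{lem:lie}(4). For \(SO(3)\) it holds because \(X_i\) is irreducible and has the same non-zero weights as \(V_i\).

Let \(G_i\) be unitary, and suppose that \(\psi_i\) is trivial. Then the non-zero weights of \(X_i\) are the roots occurring in \(\fm_i\). This set is invariant under the Weyl group only if \(G_i=SU(2)\). In that case \(w_i\) normalizes \(H_i=L_i\) and fixes \(y\in N_i\). So \(w_iN_i=N_i\), contrary to (2).

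Therefore \(\image\psi_i\) is a circle. It acts trivially on \(X_i^\perp\), because \(G_i\) and \(H_i\) do. So it acts non-trivially on the irreducible module \(X_i\) and defines an invariant complex structure there. By Lemma~\ref{lem:lie}(4), \(X_i\) is \(V_i\) or its conjugate. Now \(X_i^{H_i}\) is an \(L_i\)-invariant complex line, and Lemma~\ref{lem:lie}(3) gives \eqref{eq:slice}.

\emph{Step 3: condition \textup{(C2)}.} Let \(i\in I\) and \(j\neq i\). The space \(X_i\) is spanned by \(\hat G_i\nu_i\). The group \(H_j\) commutes with \(\hat G_i\) and fixes \(\nu_i\) pointwise, so it fixes \(X_i\) pointwise. Hence \(X_i\perp\nu_j\). If \(j\in I\), then \(\hat G_j\) preserves \(X_i\), and so \(X_i\perp X_j\). Thus (C2) holds, with \(U\) the orthogonal complement of \(\fm_Jy\oplus\bigoplus_{i\in I}X_i\).

By \eqref{eq:chart} the compact set \(KY\) is open. So \(M=KY\).

\emph{Step 4: condition \textup{(C1)}.} Let \(g\in K\) with \(gy\in Y\), and let \(j\in J\). Then \(g^{-1}Hg\) fixes \(y\). By \eqref{eq:isotropy} the component \(g_j\) normalizes \(L_j\). So \(g_j\in P_j\), unless perhaps \(G_j=SU(2)\).

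In that case \(y\) and \(g_jy\) lie in \(N_j\). As in Step 1, the normal planes of \(N_j\) at these points are \(\fm_jy\) and \(\fm_jg_jy=g_j(\fm_jy)\). So the closed connected totally geodesic submanifolds \(N_j\) and \(g_jN_j\) have the same tangent space at \(g_jy\), and they coincide. By (2), \(g_j\notin w_jP_j\). Hence \(g_j\in P_j\) in this case too.
\end{proof}

\begin{lemma}\label{lem:unique}
Let \(Y\) be a core with twist \(\psi\) of a closed connected \(G\)-manifold \(M\).
\begin{enumerate}
\item \(P\) permutes the components of \(Y\) transitively.
\item If \(Z\) acts effectively, the cores of \(M\) are exactly the sets \(wY\), where \(w\) is a product of some of the \(w_i\). The twist of \(wY\) arises from \(\psi\) by inverting the corresponding \(\psi_i\).
\end{enumerate}
\end{lemma}

\begin{proof}
Let \(N\) be a component of \(Y\). By (C1), \(M\) is the disjoint union of the compact sets \(KN\) and \(K(Y-PN)\). So \(Y=PN\) and \(M=KN\).

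The sets \(wY\) are cores with the stated twists, by Lemma~\ref{lem:lie}(3). Let \(Y'\) be any core, and \(H'\) the graph of its twist. Since \(M=KN\), the torus \(Z\) acts effectively on \(N\), hence freely on a dense open set. Choose \(y\in N\cap Y^\circ\) with \(Z_y=1\). Then \(G_y^0=H\) by \eqref{eq:isotropy}. Choose \(g\in K\) with \(gy\in Y'\). Then \(H'\subset gHg^{-1}\), with equality for dimension reasons. So \(g\) normalizes \(L\), and \(g\in wP\) for some \(w\) as above. The cores \(gY=wY\) and \(Y'\) have the same twist and a common point, hence a common component. By (1) they are equal.
\end{proof}

\section{Recovering \(M\) from its core}
\label{sec:recover}

In this section we fix a twist \(\psi\). We show that a core determines the manifold, and we describe which cores occur.

\begin{definition}\label{def:marked}
A \emph{marked manifold} is a \(P\times Z\)-manifold \(Y\) on which \(H\) acts trivially, together with invariant submanifolds \(D_1,\dots,D_k\), closed as subsets and possibly empty, such that
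\begin{enumerate}
\item the \(D_i\) are pairwise transverse;
\item \(P_i\) fixes \(D_i\) pointwise, and the normal spaces of \(D_i\) are isomorphic to \(\F_i\) as real \(P_i\)-modules.
\end{enumerate}
An isomorphism of marked manifolds is an equivariant diffeomorphism which maps each \(D_i\) onto \(D_i'\).
\end{definition}

By \eqref{eq:chart}, a core is a marked manifold with \(D_i=Y\cap M^{G_i}\).

\begin{theorem}\label{thm:recover}
\begin{enumerate}
\item Let \(Y\subset M\) and \(Y'\subset M'\) be cores with twist \(\psi\). Every isomorphism \(\phi:Y\to Y'\) of marked manifolds extends uniquely to a \(G\)-equivariant diffeomorphism \(M\to M'\).
\item Every compact marked manifold is the core of a closed \(G\)-manifold.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The extension must be \(\Phi(gy)=g\phi(y)\) for \(g\in K\) and \(y\in Y\). This is well defined by (C1), because \(I(\phi(y))=I(y)\). It is \(G\)-equivariant.

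Use the charts \eqref{eq:chart} at \(y\) and \(\phi(y)\). There \(\phi\) is a \(P_I\)-equivariant germ \(\F_I\times U\to\F_I\times U'\). By Lemma~\ref{lem:whitney} there are smooth maps \(a_i\) and \(b\) with
\[
\phi(z,u)=\bigl((a_i(\rho,u)z_i)_{i\in I},\,b(\rho,u)\bigr),\qquad\rho=(|z_i|^2)_{i\in I}.
\]
Every \(v\in V_I\) is of the form \(gz\) with \(g\in G_I\) and \(z\in\F_I\). So equivariance gives
\[
\Phi(\xi,v,u)=\bigl(\xi,\,(a_i(\rho,u)v_i)_{i\in I},\,b(\rho,u)\bigr),\qquad\rho=(|v_i|^2)_{i\in I}.
\]
Hence \(\Phi\) is smooth near \(Y\), and therefore everywhere. The same applies to the extension of \(\phi^{-1}\).

(2) We first work locally. Let \(y\in Y\), let \(I=\{i;\,y\in D_i\}\), and let \(J\) be its complement. The stabilizer of \(y\) is \(P_I\times C\) for some \(C\subset P_J\times Z\). For \(i\in I\), the normal space \(\F_i\) of \(D_i\) is the non-trivial part of the \(P_i\)-module \(T_yY\). Two of these spaces meet only in \(0\), by transversality. Since \(P_j\) preserves \(\F_i\) for \(j\in I-\{i\}\), it acts trivially on \(\F_i\). So the slice at \(y\) is \(\F_I\oplus U\), with \(P_I\) acting trivially on \(U\). By the slice theorem, \(y\) has an invariant neighbourhood
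\[
O=(P_J\times Z)\times_C(\F_I\oplus U)
\]
in which \(D_i=\{z_i=0\}\) for \(i\in I\), and which misses the other \(D_j\).

The group \(C\) commutes with \(P_i\), so it acts on \(\F_i\) by scalars. Let it act on \(V_i\) by the same scalars, and put
\[
M_O=(G_J\times Z)\times_C(V_I\oplus U),
\]
with \(G_I\) acting on \(V_I\). This \(G\)-manifold is a bundle over \(G_J/P_J\). The fibre over the base point contains \(O\) as the closed submanifold \(\{v\in\F_I\}\). So \(M_O=KO\), (C1) and (C2) all follow from Lemma~\ref{lem:lie}(1). The group \(H\) fixes \(O\). At a dense set of points of \(O\) the normal space is \(\fm\), which has no non-zero \(H\)-fixed vector. Thus \(O\) is a union of components of \(M_O^H\), and it is a core of \(M_O\).

Cover \(Y\) by finitely many such sets. For two of them, \(O\cap O'\) is a core of the open set \(K(O\cap O')\), both in \(M_O\) and in \(M_{O'}\). Glue these open sets by the extension of the identity given by (1). The cocycle condition holds because extensions are unique.

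The resulting space \(M=KY\) is Hausdorff. Indeed, two points of one \(G\)-orbit lie in a common \(M_O\). Points of different orbits lie in \(KO_1\) and \(KO_2\) for some disjoint invariant open sets \(O_1,O_2\subset Y\), and \(KO_1\cap KO_2=\emptyset\) by (C1). So \(M\) is a closed \(G\)-manifold with core \(Y\).
\end{proof}

\begin{remark}
Factors \(SO(2l)\) were allowed in the last two sections. So the twist and the marked core, taken up to the changes in Lemma~\ref{lem:unique}(2), form a complete invariant of any torus manifold with \(G\)-action in standard form. No condition on the fundamental group is needed for this.
\end{remark}

\section{The case \(G_1=SO(2l)\)}
\label{sec:even}

In this section we compare an elementary factor \(G_1=SO(2l)\) with its subgroup \(U(l)\). As always, \(\#\mathfrak F_1=3\) if \(l=3\). Identify \(V_1\) with \(\C^l\). For a unit vector \(v\in V_1\), let \(Q_v\) be its stabilizer in \(G_1\). Since \(U(l)\) is transitive on the unit sphere,
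\begin{equation}\label{eq:transitive}
G_1=U(l)\,Q_v.
\end{equation}

Bring the action into standard form and choose a core \(Y\). At a point of \(M^{G_1}\) the tangent space is the sum of \(V_1\) and a trivial \(G_1\)-module, by (C2). For any other point \(p\), (C1) shows that the identity component of \((G_1)_p\) is \(Q_v\) for a unique real line \(\pi(p)=\R v\). The map
\[
\pi:M-M^{G_1}\to\R P^{2l-1}
\]
is \(G_1\)-equivariant and invariant under the other factors of \(G\). It is smooth, since in the chart \eqref{eq:chart} it is given by \(\exp(\xi_1)\F_1\).

\begin{lemma}\label{lem:restrict}
The groups \(U(l)\) and \(G_1\) have the same orbits in \(M\). If the \(G\)-action is in standard form, then so is the action with \(SU(l)\) in place of \(G_1\) and \(S^1\times Z\) in place of \(Z\), where \(S^1\) is the centre of \(U(l)\).
\end{lemma}

\begin{proof}
Every point is fixed by some \(Q_v\), so the first claim follows from \eqref{eq:transitive}. At a \(T\)-fixed point, the block \(\beta\) of \(G_1\) changes from type (c) to type (a), and the other blocks are unchanged. By Lemma~\ref{lem:elementary} all factors are elementary, and the sets \(\mathfrak F_i\) stay the same. The circle \(S^1\) acts faithfully on \(E_\beta\) and trivially on the other blocks, while \(Z\) acts trivially on \(E_\beta\). So \(S^1\times Z\) acts effectively.
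\end{proof}

\begin{theorem}\label{thm:even}
Let \(G=SO(2l)\times\bar G\), and let \(M,M'\) be torus manifolds with \(G\)-action for which \(G_1=SO(2l)\) is elementary. Assume that \(H^1(M;\ZZ)=0\). If there is a \(U(l)\times\bar G\)-equivariant diffeomorphism \(f:M\to M'\), then there is a \(G\)-equivariant one.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:restrict}, \(f\) maps \(M^{G_1}\) onto \(M'^{G_1}\). Let \(p\notin M^{G_1}\), and let \(v,v'\) be unit vectors spanning \(\pi(p)\) and \(\pi'(f(p))\). The stabilizers of \(p\) and \(f(p)\) in \(U(l)\) agree. The subspace of \(\C^l\) fixed by their identity component equals both \(\C v\) and \(\C v'\). So \(v'=\lambda v\) with \(\lambda\in S^1\), and \(c(p)=\lambda^2\) depends only on \(p\). The function \(c\) is smooth and invariant under \(U(l)\times\bar G\).

It extends smoothly over \(M^{G_1}\). To see this, take \(G_1\)-linear charts \(\C^l\times U\) and \(\C^l\times U'\) at a fixed point and at its image. In them \(\pi\) and \(\pi'\) are \((v,u)\mapsto\R v\). The map \(f\) sends the \(U(l-1)\)-fixed set \(\C\times U\) to \(\C\times U'\). Lemma~\ref{lem:whitney} and equivariance give
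\[
f(v,u)=\bigl(a(|v|^2,u)\,v,\;b(|v|^2,u)\bigr)
\]
with \(a\) and \(b\) smooth. Here \(a(0,0)\neq0\), because \(f\) is a diffeomorphism. So \(c=(a/|a|)^2\) is smooth near the origin.

Since \(H^1(M;\ZZ)=0\), we have \(c=e^{2i\theta}\) for a smooth function \(\theta:M\to\R\). It is invariant, because \(U(l)\times\bar G\) is connected. So \(p\mapsto e^{-i\theta(p)}p\) is a diffeomorphism, with inverse \(p\mapsto e^{i\theta(p)}p\). Put
\[
f_1(p)=f(e^{-i\theta(p)}p)=e^{-i\theta(p)}f(p).
\]
This is a \(U(l)\times\bar G\)-equivariant diffeomorphism with \(\pi'\circ f_1=\pi\). Hence for every \(p\) some \(Q_v\) fixes both \(p\) and \(f_1(p)\). By \eqref{eq:transitive}, \(f_1\) is \(G_1\)-equivariant.
\end{proof}

Theorem~\ref{intro:3} follows from Theorem~\ref{intro:2} by applying these two results to each factor \(SO(2l_i)\) in turn.

\section{Classification}
\label{sec:class}

In this section we decide which marked manifolds are cores of torus manifolds, and rewrite them as 5-tuples.

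\subsection{Admissible 5-tuples}
Let \(G_i=SU(l_i+1)\) for \(i\leq k_0\) and \(G_i=SO(2l_i+1)\) for \(k_0<i\leq k\). We recall the invariants of \cite[Definition 8.1]{W}.

\begin{definition}\label{def:tuple}
An \emph{admissible 5-tuple} \((\psi,N,(A_i)_{i\leq k_0},(B_i)_{i>k_0},(a_{ij})_{k_0<i<j\leq k})\) for \(G\) consists of the following data.
\begin{enumerate}
\item A homomorphism \(\psi:\prod_{i\leq k_0}S(U(l_i)\times U(1))\to Z\), that is, a twist.
\item A closed connected orientable manifold \(N\) of dimension \(2\dim Z\) with an action of \(Z\times\prod_{i>k_0}(\ZZ_2)_i\). The torus \(Z\) acts effectively and has a fixed point.
\item Closed invariant submanifolds \(A_i\) of codimension two, possibly empty, fixed pointwise by \(\image\psi_i\). If \(A_i\neq\emptyset\), then \(\ker\psi_i=SU(l_i)\).
\item Closed invariant submanifolds \(B_i\) of codimension one, possibly empty, fixed pointwise by \((\ZZ_2)_i\). If \(B_i\neq\emptyset\), then \((\ZZ_2)_i\) acts non-trivially on \(N\).
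\item Numbers \(a_{ij}\in\{0,1\}\), with row sums \(s_i=\sum_{j>i}a_{ij}\in\ZZ\), such that:
\begin{enumerate}
\item \(a_{ij}=1\) implies that \((\ZZ_2)_j\) acts trivially, \(s_j=0\) and \(B_i=\emptyset\);
\item a non-trivially acting \((\ZZ_2)_i\) preserves the orientation of \(N\) exactly when \(s_i\) is odd;
\item for a trivially acting \((\ZZ_2)_i\), the sum \(s_i\) is odd or zero.
\end{enumerate}
\end{enumerate}
The submanifolds in (3) and (4) must be pairwise transverse.

Two tuples are \emph{equivalent} if their matrices agree, their twists agree up to inverting some \(\psi_i\) with \(l_i=1\), and some equivariant diffeomorphism \(N\to N'\) matches the \(A_i\) and the \(B_i\).
\end{definition}

Let \(\Lambda=\prod_{i>k_0}P_i/L_i\). We write it as a vector space over \(\ZZ_2\) with basis \(\epsilon_i\), \(i>k_0\). Then \((P\times Z)/H=\Lambda\times Z\). So a marked manifold is a \(\Lambda\times Z\)-manifold, on which \(g\in L\) acts as \(\psi(g)^{-1}\).

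\begin{lemma}\label{lem:torus}
Let \(M\) be a closed connected \(G\)-manifold with core \(Y\), and let \(N\) be a component of \(Y\). Then \(M\) is a torus manifold with \(G\)-action in standard form if and only if
\begin{enumerate}
\item[(i)] \(\dim N=2\dim Z\), and \(Z\) acts effectively on \(N\) with a fixed point;
\item[(ii)] \(Y\) has an orientation which is reversed by every \(\epsilon_i\).
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (ii) is equivalent to the orientability of \(M\). The sets \(M^{G_i}\) have codimension at least three, so we may remove them. By (C1) and (C2) what remains is
\[
K\times_PY^\circ=(K\times_LY^\circ)/\Lambda .
\]
The group \(L\) is connected, and \(K/L\) is a product of complex projective spaces and spheres. So orientations of \(K\times_LY^\circ\) correspond to orientations of \(Y^\circ\). The element \(\epsilon_i\) acts on \(K/L\) by the antipodal map of \(S^{2l_i}\), which reverses orientation. Hence \(M\) is orientable if and only if \(Y^\circ\) has an orientation reversed by every \(\epsilon_i\). Such an orientation extends across the generic points of a hypersurface \(D_i\), because \(\epsilon_i\) is a reflection there. The remaining points have codimension at least two, so it extends to \(Y\).

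Suppose that \(M\) is a torus manifold in standard form. By Lemma~\ref{lem:unique}, \(N\) is a \(K\)-translate of the component through a \(T\)-fixed point given by Theorem~\ref{thm:core}, and \(M=KN\). As \(\dim\fm=2\rank K\), this gives (i).

Conversely, assume (i) and (ii). Then \(M\) is orientable and \(\dim M=2\rank G\). The kernel of the action is finite, since \(Z\) acts effectively and the simple groups \(G_i\) act non-trivially. A point \(x\in N^Z\) is fixed by \(HZ=L\times Z\supset T\). So \(M\) is a torus manifold with \(G\)-action.

By \eqref{eq:isotropy}, \(G_x^0=G_I\times L_J\times Z\). The summands \(\fm_jx\) and \(V_i\) in (C2) are irreducible under this group, so each of them is some \(E_\beta\). The roots of a factor lie in the span of the weights of its own summand. So the \(G_i\) are the \(G_\beta\), and they are elementary.

It remains to check the conventions. The block of a factor \(SU(4)\) has \(m=4\) or is tangent to the orbit of \(x\). So it is not of type (c), and \(\#\mathfrak F_i=4\). For a factor \(SO(3)\), the group \(L_i\) fixes \(Y\). So the principal orbits have dimension two, and they are spheres because \(M\) is orientable.

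Finally let \(G_i=SU(2)\), and suppose that we are in the exceptional case \(\mathfrak F_i=\{M_a\}\) of Lemma~\ref{lem:elementary}. Then \(L_i\) fixes \(M_a\) and acts trivially on \((\fm_ix)^\perp\supset T_xN\). So \(P_i=L_i\) fixes \(Y\), which forces \(D_i=\emptyset\). By (C1), \(gy\mapsto g_iP_i\) is then a continuous equivariant map \(M\to\C P^1\). It sends the connected set \(M_a\) to one of the two \(L_i\)-fixed points. But \(w_i\) preserves \(M_a\) and exchanges these points, a contradiction. So \(\#\mathfrak F_i=2\).
\end{proof}

\begin{theorem}\label{thm:class}
The equivariant diffeomorphism classes of torus manifolds with \(G\)-action in standard form are in bijection with the equivalence classes of admissible 5-tuples for \(G\).
\end{theorem}

\begin{proof}
Each such manifold has a core, by Lemma~\ref{lem:twist} and Theorem~\ref{thm:core}. By Lemma~\ref{lem:unique}, Theorem~\ref{thm:recover} and Lemma~\ref{lem:torus}, the diffeomorphism classes correspond to pairs \((\psi,Y)\) of the following kind: \(Y\) is a compact marked manifold satisfying (i) and (ii), and \(\Lambda\) permutes its components transitively. The pairs are taken up to isomorphism of \(Y\) and up to the changes in Lemma~\ref{lem:unique}(2). The map \(w:Y\to wY\) is \(\Lambda\times Z\)-equivariant and respects the \(D_i\). So these changes only invert some \(\psi_i\) with \(l_i=1\).

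Let \(N\) be a component of \(Y\) and \(\Gamma\subset\Lambda\) its stabilizer, so that \(Y=\Lambda\times_\Gamma N\). Put \(A_i=D_i\cap N\) for \(i\leq k_0\) and \(B_i=D_i\cap N\) for \(i>k_0\). As \(\Lambda\) is abelian, another component gives the same \(\Gamma\) and isomorphic data. So \(Y\) amounts to a subgroup \(\Gamma\) and an orientable \(\Gamma\times Z\)-manifold \(N\) satisfying (i), with pairwise transverse closed invariant submanifolds \(A_i\) and \(B_i\) of codimension two and one. Definition~\ref{def:marked}(2) and condition (ii) become:
\begin{enumerate}
\item[(A)] If \(A_i\neq\emptyset\), then \(\image\psi_i\) fixes \(A_i\) and \(\ker\psi_i=SU(l_i)\).
\item[(B)] If \(B_i\neq\emptyset\), then \(\epsilon_i\) lies in \(\Gamma\), fixes \(B_i\), and acts non-trivially on \(N\).
\item[(O)] An element of \(\Gamma\) preserves the orientation of \(N\) exactly when it has an even number of non-zero coordinates.
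\end{enumerate}
For (A), note that \(\image\psi_i\) acts faithfully on the normal planes of \(A_i\), since \(Z\) is effective. So \(P_i\) acts on them with kernel \(\ker\psi_i\). A real two-dimensional \(P_i\)-module is isomorphic to \(\F_i\) exactly when its kernel is \(SU(l_i)\). Condition (A) is (3) of Definition~\ref{def:tuple}.

The subspace \(\Gamma\) has a unique basis in reduced echelon form,
\[
\gamma_i=\epsilon_i+\sum_{j>i}a_{ij}\epsilon_j\qquad(i\in\Pi),
\]
where \(\Pi\) is the set of pivots. Put \(a_{ij}=0\) for \(i\notin\Pi\). Being reduced means:
\begin{enumerate}
\item[(E)] If \(a_{ij}=1\), then \(j\notin\Pi\).
\end{enumerate}
Let \((\ZZ_2)_i\) act on \(N\) by \(\gamma_i\) if \(i\in\Pi\), and trivially otherwise. Condition (O) need only be checked on a basis. It says that, for \(i\in\Pi\), the group \((\ZZ_2)_i\) preserves the orientation exactly when \(s_i\) is odd. In particular
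\[
\Pi=\{i;\ (\ZZ_2)_i\text{ acts non-trivially or }s_i\neq0\}.
\]
So the matrix and the actions of the \((\ZZ_2)_i\) determine \(\Pi\), the group \(\Gamma\) and its action.

Conversely, take any matrix and any commuting actions of \(Z\) and the \((\ZZ_2)_i\), and define \(\Pi\) by this formula. Then (E) is the first two assertions of (5a). Given (E), condition (O) is (5b) together with (5c). Moreover \(\epsilon_i\in\Gamma\) holds exactly when \(i\in\Pi\) and \(s_i=0\), and then \(\epsilon_i=\gamma_i\). So (B) is (4) together with the last assertion of (5a).

Thus the pairs \((\psi,Y)\) correspond exactly to the admissible 5-tuples, and the two notions of equivalence agree.
\end{proof}

\subsection{An application}
The description by blow downs in \cite[Theorem 1.2]{W} is the case of a core for a single factor.

\begin{cor}
Let \(M\) be a torus manifold with an action of \(G=G_1\times\bar G\) in standard form, where \(G_1=SU(l_1+1)\) or \(SO(2l_1+1)\). Then the manifold \(N_1\) of Lemma~\ref{lem:twist} is a torus manifold with \(\bar G\)-action. Either \(G_1\) is orthogonal and \(M=S^{2l_1}\times N_1\), or the blow up of \(M\) along \(M^{G_1}\) is the bundle \(G_1\times_{P_1}N_1\) over \(\C P^{l_1}\) or \(\R P^{2l_1}\). The blow up is complex for unitary \(G_1\) and real for orthogonal \(G_1\).
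\end{cor}

\begin{proof}
Theorem~\ref{thm:core} applies to the group \(G_1\times Z\) and the twist \(\psi_1\). So \(Y_1=P_1N_1\) is a core for this group. The manifold \(N_1\) is \(\bar G\)-invariant, contains \(x\), and has codimension \(2l_1\). It is orientable, being a component of the fixed set of the torus \(H_1\cap T\). Since \(M=G_1N_1\), the group \(\bar G\) acts on it with finite kernel.

By (C1) and (C2), the map \(G_1\times_{P_1}Y_1\to M\) is a diffeomorphism over \(M-M^{G_1}\). If \(Y_1\neq N_1\), then \(G_1\) is orthogonal and \(P_1\) exchanges the two components of \(Y_1\). So \(M^{G_1}=\emptyset\) and \(M=G_1/L_1\times N_1\). Otherwise, over a tubular neighbourhood of \(M^{G_1}\), the map is fibrewise \(G_1\times_{P_1}\F_1\to V_1\). This is the blow up of the origin.
\end{proof}

\appendix

\section{Lie groups}

We use the notation of section~\ref{sec:core}.

\begin{lemma}\label{lem:lie}
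\begin{enumerate}
\item We have \(V_i=G_i\F_i\), and \(P_i\) acts on \(\F_i\) through the group of all unit scalars. Let \(0\neq z\in\F_i\). Then \(gz\in\F_i\) only for \(g\in P_i\), and \(\xi\mapsto\xi z\) is a bijection \(\fm_i\to\F_i^\perp\).
\item The real \(L_i\)-module \(\fm_i\cong\Hom_{\F_i}(\F_i,\F_i^\perp)\) is non-trivial and irreducible, and it generates \(\fg_i\). Unless \(G_i=SO(3)\), we have \(\End_{L_i}(\fm_i)=\F_i\).
\item If \(G_i\neq SU(2)\), then \(\F_i\) is the only \(L_i\)-invariant line in \(V_i\), and the normalizer of \(L_i\) is \(P_i\). If \(G_i=SU(2)\), the normalizer is \(P_i\cup w_iP_i\). The invariant lines are then \(\F_i\) and \(w_i\F_i\), and an automorphism of the real \(G_i\)-module \(V_i\) exchanges them.
\item An \(\F_i\)-linear representation of \(G_i\) with finite kernel and of dimension at most \(d_i\) is isomorphic to \(V_i\) or, in the unitary case, to its conjugate.
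\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) to (3) are read off from the block form of the matrices, in which \(\fm_i\) is the off-diagonal part. The automorphism in (3) is \((z_1,z_2)\mapsto(-\bar z_2,\bar z_1)\).

A representation as in (4) is a homomorphism with finite kernel into \(SU(d)\) or \(SO(d)\), with \(d\leq d_i\). Comparing dimensions gives \(d=d_i\), so it is a covering of \(G_i\) by itself. As \(\pi_1(G_i)\) is finite, it is an automorphism. The automorphisms of \(SU(d)\) are inner up to complex conjugation. Those of \(SO(d)\) are conjugations by elements of \(O(d)\); this includes \(d=8\), since triality does not descend to \(SO(8)\).
\end{proof}

\section{Even functions}

Whitney's theorem \cite{Wh} says that a smooth germ at the origin in real variables \((t_1,\dots,t_r,u)\) which is even in each \(t_i\) is a smooth function of \((t_1^2,\dots,t_r^2,u)\). In this form it is also the case of the group \(\{\pm1\}^r\) in \cite{S}.

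\begin{lemma}\label{lem:whitney}
Let \(U,U'\) be real vector spaces. Let \(\phi:\F_I\times U\to\F_I\times U'\) be a smooth germ at the origin which commutes with the multiplication of each coordinate \(z_i\) by unit scalars. Then there are smooth germs \(a_i\), with values in \(\F_i\), and \(b\), with values in \(U'\), such that
\[
\phi(z,u)=\bigl((a_i(\rho,u)z_i)_{i\in I},\,b(\rho,u)\bigr),\qquad\rho=(|z_i|^2)_{i\in I}.
\]
\end{lemma}

\begin{proof}
Restrict \(\phi\) to real \(z\). Its \(U'\)-component is even in each \(z_j\). Its \(i\)-th component is odd in \(z_i\) and even in the other \(z_j\). So this component is \(z_i\) times a smooth function which is even in each \(z_j\). Whitney's theorem gives the formula for real \(z\), and equivariance extends it to all \(z\).
\end{proof}

\end{document}
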